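\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[UKenglish]{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tw}{tw}

\title{The multicolour Ramsey number for tight cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for each $k\ge 4$ and each sufficiently large $\ell$ coprime to~$k$, the $q$-colour Ramsey number for the $k$-uniform tight cycle on $\ell$ vertices is $\tw_k(q/2+O(\log q))\cdot\ell$, where $\tw_k$ is the tower function of height~$k$. The error term and the lower bound on~$\ell$ depend only on~$k$. Thus the exponent at the top of the tower is determined asymptotically. The same formula is false for $k=3$. We also show that with just three colours the ratio of the Ramsey number to~$\ell$ is at least exponential in~$k$, whereas the conjectured ratio for two colours is~$2$.
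\end{abstract}

\section{Introduction}

For $k$-graphs $H_1,\dots,H_q$, the \emph{Ramsey number} $r(H_1,\dots,H_q)$ is the least $N$ for which every colouring of the edges of $K_N^{(k)}$ with colours $1,\dots,q$ has a copy of some $H_i$ in colour~$i$. When every $H_i$ equals $H$ we write $r_q(H)$, and $r(H)$ stands for $r_2(H)$.

For odd cycles in graphs, the dependence on the number of colours is known exactly. Jenssen and Skokan~\cite{JS} proved the conjecture attributed to Bondy and Erd\H{o}s~\cite{BE} that
\begin{equation}\label{eq:JS}
r_q(C_\ell)=2^{q-1}(\ell-1)+1,
\end{equation}
for all odd $\ell$ that are large in terms of~$q$.

The \emph{tight cycle} $C_\ell^{(k)}$ has vertices $v_1,\dots,v_\ell$ and edges $\{v_i,\dots,v_{i+k-1}\}$, with indices modulo~$\ell$. Haxell, {\L}uczak, Peng, R\"odl, Ruci\'nski and Skokan~\cite{HLPRRS} conjectured that
\begin{equation}\label{eq:conj}
r(C_\ell^{(k)})=\Bigl(1+\frac1{\gcd(k,\ell)}+o(1)\Bigr)\ell
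\end{equation}
and proved this for $k=3$. For lengths divisible by~$k$, it was proved by Lo and Pfenninger~\cite{LP} when $k=4$ and by Pfenninger~\cite{P} for every~$k$. The role of the odd cycles is played by the tight cycles with $\gcd(k,\ell)=1$. For these, \eqref{eq:conj} predicts $(2+o(1))\ell$ in every uniformity.

Much less is known for more colours. Put $\tw_1(x)=x$ and $\tw_{i+1}(x)=2^{\tw_i(x)}$. It follows from general results on hypergraphs of bounded degree~\cite{CFS,CFKO} that $r_q(C_\ell^{(k)})$ is linear in~$\ell$. For fixed~$\ell$, the bound of Erd\H{o}s and Rado~\cite{ER} for cliques gives $r_q(C_\ell^{(k)})\le\tw_k(O(q\log q))$. Brada\v{c}, Fox and Sudakov~\cite{BFS} asked for the tower height of $r_q(H)$ for each fixed $k$-graph~$H$, and found it when $k=3$. For fixed $\ell$ with $3\nmid\ell$, their results place $r_q(C_\ell^{(3)})$ between $2^{2^{\lfloor q/2\rfloor}}$ and $2^{2^{O(q\log q)}}$.

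In this paper we obtain an analogue of~\eqref{eq:JS} for all $k\ge4$, with an asymptotically sharp exponent at the top of the tower. Our main result is the upper bound. Logarithms are to base~$2$.

\begin{thm}\label{thm:main}
For each $k\ge4$ there is a constant $C$ such that, for all $q\ge2$ and $\ell\ge C$,
\[
r_q(C_\ell^{(k)})\le\tw_k(q/2+\log q+C)\cdot\ell .
\]
\end{thm}

A stepping-up construction shows that the term $q/2$ cannot be improved.

\begin{prop}\label{prop:lower}
Let $k\ge3$ and $q\ge2k^2+2$, and let $\ell>k$ be coprime to~$k$. Then
\[
r_q(C_\ell^{(k)})>\tw_k(\lfloor q/2\rfloor-k^2)\cdot(\ell-1).
\]
\end{prop}

\begin{cor}\label{cor:main}
For each $k\ge4$ there is $\ell_0$ such that, as $q\to\infty$,
\[
r_q(C_\ell^{(k)})=\tw_k\bigl(q/2+O(\log q)\bigr)\cdot\ell
\]
uniformly over all $\ell\ge\ell_0$ coprime to~$k$.
\end{cor}

Unlike in~\eqref{eq:JS}, the cycle need not be long in terms of~$q$. The closest result of this precision that we know concerns ordered hypergraphs: Moshkovitz and Shapira~\cite{MS} found the top exponent for two-colour Ramsey numbers of monotone paths.

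The assumption $k\ge4$ is necessary. The next theorem shows this and improves both of the bounds from~\cite{BFS} for long tight cycles.

\begin{thm}\label{thm:three-uniform}
There is a constant $C$ such that, for all $q,\ell\ge C$ with $3\nmid\ell$,
\[
2^{2^{0.52q}}\ell\le r_q(C_\ell^{(3)})\le2^{2^{Cq}}\ell .
\]
\end{thm}

By~\eqref{eq:conj}, the ratio of the two-colour Ramsey number to~$\ell$ should not grow with the uniformity. One more colour makes it grow exponentially.

\begin{thm}\label{thm:three-colours}
If $k\ge2$ and $\ell>k$ is coprime to~$k$, then $r_3(C_\ell^{(k)})>2^{\lfloor(k-1)/4\rfloor}(\ell-1)$.
\end{thm}

Our method also applies to a cycle versus a clique. Mubayi and R\"odl~\cite{MR} asked for the growth rate of $r(C_\ell^{(k)},K_n^{(k)})$ when $k\nmid\ell$. Their upper bound is $\tw_{k-1}(n^{d})$, where $d$ depends on~$\ell$.

\begin{thm}\label{thm:clique}
For each $k\ge5$ there is a constant $C$ such that, for all $\ell\ge C$ and $n\ge k$,
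\[
r(C_\ell^{(k)},K_n^{(k)})\le\tw_{k-3}\bigl(r(K_n^{(3)})^C\bigr)\cdot\ell .
\]
\end{thm}

Since $r(K_n^{(3)})\le2^{2^{O(n)}}$ by~\cite{ER}, this is at most $\tw_{k-1}(O(n))\cdot\ell$. Moreover, a lower bound of height $k-1$ for a single long cycle would give one of height~$3$ for $r(K_n^{(3)})$. A similar implication for the family of all tightly connected $k$-graphs that are not $k$-partite was observed in~\cite{CFG}.

\subsection{Sketch of the proof of Theorem~\ref{thm:main}}

Think of an edge as $k$ labelled tokens on vertices. The tokens may be moved one at a time, as long as they always occupy an edge of the same colour. If they can be permuted arbitrarily in a bounded number of moves, then this colour has short closed tight walks in every residue class modulo~$k$. Supersaturation turns such walks into long tight cycles. This view of tight walks is taken from Sankar~\cite{S}; see also Kam\v{c}ev, Letzter and Pokrovskiy~\cite{KLP}.

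So suppose that the tokens can never be permuted quickly. At the cost of $k-3$ exponentials, we may assume that the colour of an edge depends only on its first three vertices. The last $k-3$ tokens are then interchangeable. Call one of the first three vertices \emph{near} if its token can quickly be exchanged with those, and \emph{far} otherwise. The third vertex is near, so the first or the second must be far. This is where we use $k\ge4$.

We label each pair of vertices by recording, for each colour, the pattern of near and far vertices in the triples through that pair. We then repeatedly choose a vertex and pass to its neighbours in the most common label, as Erd\H{o}s and Szekeres~\cite{ES} did. The key point is that we may choose between the neighbours to the right and those to the left. Each choice produces a skew cross-intersecting family of pairs of sets of colours, and the two choices use \emph{disjoint} sets of colours. One of them therefore uses at most $q/2$ colours. Always making that choice, we must stop after at most $2^{q/2+1}$ steps.

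\subsection{Organisation of the Paper}

Section~\ref{sec:prelim} collects notation and two classical tools. In Section~\ref{sec:blowups} we pass from short closed walks to long cycles. Section~\ref{sec:moves} reduces the uniformity, and Section~\ref{sec:key} contains the main argument. The upper bounds are deduced in Section~\ref{sec:upper}, and the lower bounds are proved in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

We identify a $k$-graph with its edge set. Two edges are \emph{adjacent} if they share $k-1$ vertices, and the \emph{tight components} are the connected components of this relation. A \emph{homomorphism} is a map on vertices that takes edges to edges. A \emph{closed tight walk of length~$s$} in~$G$ is a homomorphism from $C_s^{(k)}$ to~$G$. We write it as a cyclic sequence of vertices and call $k$ consecutive positions a \emph{window}. The \emph{density} of $F$ in $G$ is the probability that a uniformly random map $V(F)\to V(G)$ is a homomorphism.

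The first tool is the argument of Erd\H{o}s and Rado~\cite{ER}, stopped at uniformity~$j$.

\begin{lem}\label{lem:ER}
For $k>j\ge2$ there is a constant $C$ such that the following holds for all $M\ge q\ge2$. Every $q$-colouring of the $k$-subsets of an ordered set of size at least $\tw_{k-j+1}(M^C)$ has an $M$-set in which the colour of a $k$-set depends only on its first $j$ vertices.
\end{lem}

\begin{proof}
First let $j=k-1$. Choose $x_1<\dots<x_M$ in turn, always taking the least remaining vertex. After choosing~$x_i$, classify each remaining vertex $y$ by the colours of the sets $S\cup\{y\}$, where $x_i\in S\subseteq\{x_1,\dots,x_i\}$ and $|S|=k-1$. Keep only a largest class. It suffices to start with $2^Mq^{M^{k-1}}\le2^{M^{k+1}}$ vertices. The general case follows by applying this $k-j$ times.
\end{proof}

The second is the skew version of Bollob\'as's inequality.

\begin{thm}[Frankl~\cite{F}, Kalai~\cite{K}]\label{thm:skew}
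Let $(A_1,B_1),\dots,(A_m,B_m)$ be pairs of sets such that $A_s\cap B_s=\varnothing$ for all~$s$ and $A_s\cap B_t\ne\varnothing$ for all $s<t$. If $|A_s|\le a$ and $|B_s|\le b$ for all~$s$, then $m\le\binom{a+b}a$.
\end{thm}

Grouping the pairs according to $|A_s|$ gives the form that we need.

\begin{cor}\label{cor:skew}
If the size conditions in Theorem~\ref{thm:skew} are replaced by $|A_s|+|B_s|\le h$ for an integer~$h$, then $m\le\sum_{a=0}^h\binom ha=2^h$.
\end{cor}

\section{Blow-ups}\label{sec:blowups}

Mubayi and R\"odl~\cite{MR} used supersaturation to show that blowing up a fixed hypergraph changes its Ramsey number against a clique only polynomially. We need a version for cycles of linear length.

\begin{lem}\label{lem:embed}
For $k\ge2$ and $s\ge2k$ there is a constant $C$ such that the following holds. Let $q\ge1$, $N_0\ge2$ and $\ell\ge s$ with $\ell\equiv s\pmod k$. Let $G_1,\dots,G_q$ be $k$-graphs on a common set of $N\ge(qN_0)^C\ell$ vertices. Suppose that, for every $N_0$-set $W$, some $G_i[W]$ has a closed tight walk of length~$s$. Then some $G_i$ contains $C_\ell^{(k)}$.
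\end{lem}

\begin{proof}
We may assume that $N_0\ge s$. The constants $C_1$ and $C_2$ below depend only on $k$ and~$s$, and $C$ is large in terms of them.

Choose a random $N_0$-set and then a random sequence of $s$ distinct vertices in it. With probability at least $N_0^{-s}$, these vertices span a closed tight walk of length~$s$ in some~$G_i$. By averaging, there are $G=G_i$ and a $k$-graph $F$ on $s$ vertices such that $F$ has a closed tight walk of length~$s$ and has density at least $(qN_0)^{-C_1}$ in~$G$.

Let $t=2k$. Form $F^*$ from $C_s^{(k)}$ by replacing each of $v_1,\dots,v_k$ with $t$ twins. Then $F^*$ is contained in the blow-up of~$F$ with classes of size~$st$. By Jensen's inequality, replacing one vertex of a $k$-graph of density~$\gamma$ with $m$ twins leaves the density at least~$\gamma^m$. Also, a random map from $V(F^*)$ fails to be injective with probability at most $|V(F^*)|^2/N$. Hence there are at least $\beta N^{|V(F^*)|}$ injective homomorphisms from $F^*$ to~$G$, where $\beta=(qN_0)^{-C_2}$.

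The images of the $k$ twin classes under such a homomorphism form a $k$-tuple of $t$-tuples of vertices, which we call a \emph{box}. Every transversal of a box is an edge of~$G$, and there are at least $\beta N^{kt}$ boxes. Whenever fewer than $\beta N^t/(2k)$ remaining boxes agree with a given box outside a given coordinate, delete them all. This removes at most $\beta N^{kt}/2$ boxes in total. We are left with a nonempty family in which any coordinate of any box can be replaced in at least $\beta N^t/(2k)$ ways.

Put $b=(\ell-s)/k+1$ and $p=\lfloor(b-1)/2\rfloor$. Fix a remaining box $Y^0$ and a copy of $F^*$ that gives rise to it. For $a=1,\dots,p$, obtain a remaining box $Y^a$ from $Y^{a-1}$ by replacing coordinate $a$ (modulo~$k$) with a $t$-tuple that avoids the copy of $F^*$ and all earlier tuples. This is possible because there are at most $3t\ell$ vertices to avoid, and they meet at most $3t^2\ell N^{t-1}<\beta N^t/(2k)$ tuples.

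Consider the sequence of $b$ boxes $Y^0,\dots,Y^p,\dots,Y^0$, in which $Y^p$ appears once if $b$ is odd and twice if $b$ is even. Each $t$-tuple occurs in at most $2k=t$ terms, so we can choose pairwise disjoint transversals of the terms. Write these one after another, each in the order of its coordinates. As consecutive boxes differ in at most one coordinate, any $k$ consecutive vertices form a transversal of a box. So we have a tight path on $bk$ vertices that starts and ends with transversals of~$Y^0$. Substituting this path for $v_1,\dots,v_k$ in the copy of $F^*$ gives a tight cycle on $bk+s-k=\ell$ vertices.
\end{proof}

\section{Moves}\label{sec:moves}

\begin{defn}
An \emph{ordered edge} of a $k$-graph $G$ is a $k$-tuple whose entries form an edge. A \emph{move} changes one entry of an ordered edge so that the result is again an ordered edge. We call $G$ \emph{mixing} if it has an ordered edge that can be turned into each of its rearrangements by at most $L:=45k$ moves.
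\end{defn}

\begin{fact}\label{fact:walk}
A mixing $k$-graph has a closed tight walk of length $k(L+1)+i$ for each $0\le i<k$.
\end{fact}

\begin{proof}
Let $x$ be the ordered edge in the definition. Let $y$ be the rotation of $x$ for which $x=(y_{i+1},\dots,y_k,y_1,\dots,y_i)$. There are ordered edges $x=x^0,x^1,\dots,x^L=y$ such that consecutive ones differ in at most one entry. In the cyclic sequence $x^0x^1\cdots x^Ly_1\cdots y_i$, each window is a rearrangement of some~$x^a$.
\end{proof}

The next lemma lowers the uniformity while keeping track of how quickly vertices can be exchanged.

\begin{lem}\label{lem:reduce}
For $k>j\ge2$ there is a constant $C$ such that the following holds for all $M\ge q\ge2$ and $N\ge\tw_{k-j+1}(M^C)$. For every $q$-colouring of $K_N^{(k)}$ there are an ordered set $X$ of $M$ vertices, a $q$-colouring $\chi$ of $\binom Xj$ and numbers $\rho(T,x)\in\{0,\dots,16\}$, for $x\in T\in\binom Xj$, with these properties.
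\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R1} A $k$-subset of $X$ whose first $j$ vertices form $T$ has colour $\chi(T)$.
\item\label{R2} We have $\rho(T,\max T)\le3$ for every $T$.
\item\label{R3} Suppose that $\chi(T)=\chi(T')$ and $|T\cap T'|=j-1$, and let $\sigma\colon T\to T'$ be the bijection fixing $T\cap T'$ pointwise. Then $|\rho(T,x)-\rho(T',\sigma(x))|\le2$ for all $x\in T$.
\item\label{R4} If the $k$-graph of edges of colour $\chi(T)$ is not mixing, then $\rho(T,x)=16$ for some $x\in T$.
\end{enumerate}
\end{lem}

\begin{proof}
Order the vertices and put $m=2M^{j+1}$. By Lemma~\ref{lem:ER} there is an $m$-set $Y$, followed by vertices $z_0,z_1,\dots,z_{k-j}$, such that on all these vertices the colour of a $k$-set depends only on its first $j$ vertices. For $T\in\binom Yj$, let $\widehat T=T\cup\{z_1,\dots,z_{k-j}\}$ and let $\chi(T)$ be the colour of~$\widehat T$.

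Call $T$ \emph{rigid} if no other $j$-subset of $Y$ has the same colour and the same first $j-1$ vertices. There are at most $qm^{j-1}$ rigid sets, so a random $M$-subset of $Y$ contains on average at most $qm^{j-1}(M/m)^j<1$ of them. Let $X$ be an $M$-subset containing none. Then \ref{R1} holds.

For $x\in T\subseteq X$, consider the least number of moves in colour $\chi(T)$ that turn an ordering of $\widehat T$ into the same ordering with $x$ and $z_1$ exchanged. This does not depend on the ordering. Let $\rho(T,x)$ be this number if it is at most $15$, and let $\rho(T,x)=16$ otherwise, including when no such moves exist.

For \ref{R2}, write $T=S\cup\{y\}$ with $y=\max T$. As $T$ is not rigid, there is $y'\in Y\setminus\{y\}$ with $y'>\max S$ and $\chi(S\cup\{y'\})=\chi(T)$. Change the entries $y$ and $z_1$ by
\[
(y,z_1)\to(y,y')\to(z_1,y')\to(z_1,y).
\]
At each stage the first $j$ vertices form $S\cup\{y\}$ or $S\cup\{y'\}$, so these are moves in colour $\chi(T)$.

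For \ref{R3}, move from $\widehat T$ to $\widehat{T'}$, exchange $\sigma(x)$ with $z_1$, and then replace the vertex of $T'\setminus T$ by that of $T\setminus T'$. This exchanges $x$ with $z_1$ and uses two extra moves. The other inequality is symmetric.

For \ref{R4}, suppose that $\rho(T,x)\le15$ for all $x\in T$. For $a\ge2$, the moves $(z_1,z_a)\to(z_0,z_a)\to(z_0,z_1)\to(z_a,z_1)$ exchange $z_a$ with~$z_1$. So every other vertex of $\widehat T$ can be exchanged with $z_1$ in at most $15$ moves. Each permutation of $\widehat T$ is a product of at most $3k$ such exchanges, and hence colour $\chi(T)$ is mixing.
\end{proof}

\section{Finding a mixing colour}\label{sec:key}

The following lemma is the heart of the proof of Theorem~\ref{thm:main}.

\begin{lem}\label{lem:key}
Let $q\ge2$, let $X$ be an ordered set and let $\chi$ be a $q$-colouring of $\binom X3$. Suppose that numbers $\rho(T,x)\in\{0,\dots,16\}$ satisfy \ref{R2} and \ref{R3} with $j=3$, and that every triple $T$ has a vertex $x$ with $\rho(T,x)=16$. Then $\log|X|\le28q2^{q/2}$.
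\end{lem}

\begin{proof}
Let $x<y$ and let $i$ be a colour. If some triple $T=\{x,y,z\}$ has colour~$i$, choose one and put
\[
\lambda_i(xy)=\bigl(\rho(T,x),\rho(T,y),\rho(T,z)\bigr).
\]
Otherwise put $\lambda_i(xy)=*$. By \ref{R3}, another choice of $T$ changes each entry by at most~$2$. The \emph{label} of $xy$ is $\lambda(xy)=(\lambda_1(xy),\dots,\lambda_q(xy))$. There are at most $Q=(17^3+1)^q$ labels.

Call an entry \emph{near} ($\mathsf N$) if it is at most $9$ and \emph{far} ($\mathsf F$) if it is at least $10$. For a label $\lambda$, let
\[
A(\lambda),\qquad B(\lambda),\qquad A'(\lambda),\qquad B'(\lambda)
\]
be the sets of colours $i$ for which $\lambda_i$ has the pattern $\mathsf{FNN}$, $\mathsf{NNF}$, $\mathsf{FNF}$ and $\mathsf{FFN}$, respectively. These four sets are pairwise disjoint.

\begin{claim}\label{claim:cross}
Let $a<b<c$ be vertices of $X$.
\begin{enumerate}[label=\textup{(\roman*)}]
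\item If $\lambda(ab)=\lambda(ac)$, then $A(\lambda(ab))\cap B(\lambda(bc))\ne\varnothing$.
\item If $\lambda(ac)=\lambda(bc)$, then $A'(\lambda(bc))\cap B'(\lambda(ab))\ne\varnothing$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim]
Let $T=\{a,b,c\}$ and $i=\chi(T)$. Put $\alpha=\rho(T,a)$, $\beta=\rho(T,b)$ and $\gamma=\rho(T,c)$. Then $\gamma\le3$ and $\max\{\alpha,\beta\}=16$. Up to an error of at most $2$ in each entry,
\[
\lambda_i(ab)\approx(\alpha,\beta,\gamma),\qquad
\lambda_i(ac)\approx(\alpha,\gamma,\beta),\qquad
\lambda_i(bc)\approx(\beta,\gamma,\alpha).
\]
In case (i), comparing second entries gives $\beta\le\gamma+4\le7$, and so $\alpha=16$. Thus $\lambda_i(ab)$ has pattern $\mathsf{FNN}$ and $\lambda_i(bc)$ has pattern $\mathsf{NNF}$. In case (ii), comparing first entries gives $|\alpha-\beta|\le4$, and so $\alpha,\beta\ge12$. Thus $\lambda_i(bc)$ has pattern $\mathsf{FNF}$ and $\lambda_i(ab)$ has pattern $\mathsf{FFN}$. In both cases $i$ lies in the required intersection.
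\end{proof}

We now define sets $X=U_0\supsetneq U_1\supsetneq\cdots$. Suppose that $u=|U_{t-1}|\ge2$, and let $\lambda^t$ be a most common label on the pairs in $U_{t-1}$. At least $\binom u2/Q$ pairs have this label. So some vertex is the smaller end of at least $(u-1)/(2Q)\ge u/(4Q)$ of these pairs, and some vertex is the larger end of at least as many.

\medskip\noindent
\textbf{Case A: \boldmath$|A(\lambda^t)|+|B(\lambda^t)|\le q/2$.} Choose $v_t\in U_{t-1}$ such that
\[
U_t=\{y\in U_{t-1}\colon y>v_t,\ \lambda(v_ty)=\lambda^t\}
\]
has size at least $u/(4Q)$.

\medskip\noindent
\textbf{Case B: \boldmath$|A(\lambda^t)|+|B(\lambda^t)|>q/2$.} By disjointness, $|A'(\lambda^t)|+|B'(\lambda^t)|\le q/2$. Choose $v_t\in U_{t-1}$ such that
\[
U_t=\{y\in U_{t-1}\colon y<v_t,\ \lambda(yv_t)=\lambda^t\}
\]
has size at least $u/(4Q)$.

\medskip
The process stops at some $m$ with $|U_m|=1$, and then $|X|\le(4Q)^m$.

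Suppose that steps $s<t$ both fall under Case~A. The set $U_{t-1}\subseteq U_s$ contains a pair $b<c$ with label~$\lambda^t$. We have $v_s<b<c$ and $\lambda(v_sb)=\lambda(v_sc)=\lambda^s$. So $A(\lambda^s)\cap B(\lambda^t)\ne\varnothing$ by Claim~\ref{claim:cross}(i). By Corollary~\ref{cor:skew}, Case~A occurs at most $2^{q/2}$ times.

Similarly, suppose that steps $s<t$ both fall under Case~B. There are $a<b<v_s$ with $\lambda(ab)=\lambda^t$ and $\lambda(av_s)=\lambda(bv_s)=\lambda^s$. So $A'(\lambda^s)\cap B'(\lambda^t)\ne\varnothing$ by Claim~\ref{claim:cross}(ii), and Case~B also occurs at most $2^{q/2}$ times.

Hence $m\le2\cdot2^{q/2}$. Since $\log(4Q)\le14q$, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and the other upper bounds}\label{sec:upper}

In this section $C_1,C_2,\dots$ depend only on~$k$. We assume that $\ell\ge k(L+2)$ and let $s$ be the integer with $s\equiv\ell\pmod k$ and $k(L+1)\le s<k(L+2)$.

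\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M=\lfloor2^{28q2^{q/2}}\rfloor+1$. Lemma~\ref{lem:reduce} with $j=3$ applies to every $q$-coloured complete $k$-graph on $N_0=\tw_{k-2}(M^{C_1})$ vertices. If no colour were mixing, then \ref{R2}--\ref{R4} would contradict Lemma~\ref{lem:key}. So, by Fact~\ref{fact:walk}, any $N_0$ vertices span a monochromatic closed tight walk of length~$s$. As $k-2\ge2$, Lemma~\ref{lem:embed} gives
\[
r_q(C_\ell^{(k)})\le(qN_0)^{C_2}\ell\le\tw_{k-2}(M^{C_3})\cdot\ell\le\tw_k(q/2+\log q+C_4)\cdot\ell .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:three-uniform}]
Apply Lemma~\ref{lem:reduce} with $k=3$, $j=2$ and $M=2^q+1$ to any $N_0=2^{M^{C_1}}$ vertices. For $b\in X$, let $I(b)=\{\chi(ab)\colon a\in X,\ a<b\}$. There are $b<c$ with $I(b)=I(c)$, and hence there is $a<b$ with $\chi(ab)=\chi(bc)$. By \ref{R2} and \ref{R3}, we have $\rho(ab,b)\le3$ and $\rho(ab,a)\le\rho(bc,c)+2\le5$. So this colour is mixing by \ref{R4}. Fact~\ref{fact:walk} and Lemma~\ref{lem:embed} now give $r_q(C_\ell^{(3)})\le(qN_0)^{C_2}\ell\le2^{2^{C_3q}}\ell$.
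\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Consider a red-blue colouring with no blue $K_n^{(k)}$. Apply Lemma~\ref{lem:reduce} with $j=4$, $q=2$ and $M=r(K_n^{(3)})$ to any $N_0=\tw_{k-3}(M^{C_1})$ vertices. Suppose that the red edges on these vertices do not form a mixing $k$-graph.

Call a triple $S\subseteq X$ \emph{good} if there is $y\in X\setminus S$ such that $\chi(S\cup\{y\})$ is red and $\rho(S\cup\{y\},y)\le3$. Let $T$ be a red $4$-subset of~$X$. By \ref{R2}, the triple $T\setminus\{\max T\}$ is good. By \ref{R4}, some $x\in T$ has $\rho(T,x)=16$, and then \ref{R3} shows that $T\setminus\{x\}$ is not good. By the choice of~$M$, there is an $n$-subset of $X$ in which all triples are good or none is. It contains no red $4$-set, so by \ref{R1} it spans a blue $K_n^{(k)}$, a contradiction.

Thus any $N_0$ vertices span a red closed tight walk of length~$s$. Lemma~\ref{lem:embed}, applied to the red edges alone, gives $r(C_\ell^{(k)},K_n^{(k)})\le N_0^{C_2}\ell\le\tw_{k-3}(M^{C_3})\cdot\ell$.
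\end{proof}

\section{Lower bounds}\label{sec:lower}

All our colourings rest on the following double count.

\begin{fact}\label{fact:count}
Suppose that some positions of a closed tight walk of length $\ell$ in a $k$-graph are marked, and that each window has exactly $j$ marked positions, where $0<j<k$. Then $\gcd(k,\ell)>1$.
\end{fact}

\begin{proof}
If $m$ positions are marked, then $km=j\ell$.
\end{proof}

\subsection{Split hypergraphs}

\begin{defn}
Let $G$ be a $k$-graph on an ordered vertex set and let $0<j<k$. We call $G$ \emph{$j$-split} if, for each $(k-1)$-set $S$, all vertices $v$ with $S\cup\{v\}\in G$ lie on the same side of the $j$-th vertex of~$S$. We call $G$ \emph{split} if each of its tight components is $j$-split for some~$j$.
\end{defn}

Equivalently, $G$ fails to be $j$-split exactly when there are vertices and indices
\begin{equation}\label{eq:split}
x_1<\dots<x_{k+1},\qquad s\le j,\qquad t\ge j+2,
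\end{equation}
such that deleting $x_s$ and deleting $x_t$ both leave edges of~$G$. Reversing the order turns a $j$-split $k$-graph into a $(k-j)$-split one.

\begin{fact}\label{fact:split}
A split $k$-graph has no closed tight walk of length coprime to~$k$.
\end{fact}

\begin{proof}
A closed tight walk lies in one tight component, which is $j$-split for some~$j$. In each window, mark the positions of the $j$ smallest vertices. By the definition of $j$-split, consecutive windows agree on the marks of their common positions. So Fact~\ref{fact:count} applies.
\end{proof}

\begin{lem}\label{lem:blowup}
Let $k\ge3$ and let $\ell>k$ be coprime to~$k$. Suppose that some $q$-colouring of $K_n^{(k)}$ has no monochromatic closed tight walk of length~$\ell$. Then $r_{q+2k-3}(C_\ell^{(k)})>n(\ell-1)$.
\end{lem}

\begin{proof}
Replace the vertices by consecutive intervals of size $\ell-1$, called parts. An edge meeting $k$ parts inherits its colour from $K_n^{(k)}$. A copy of $C_\ell^{(k)}$ in such a colour would project to a monochromatic closed tight walk. The edges lying inside a part get one new colour, whose tight components have fewer than $\ell$ vertices.

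For $2\le j\le k-1$, let $D_j$ consist of the $k$-sets whose $(j-1)$-st and $j$-th vertices lie in one part and whose $(j+1)$-st vertex lies in another. This $k$-graph is $j$-split. Indeed, in~\eqref{eq:split}, deleting $x_t$ would show that $x_j$ and $x_{j+1}$ lie in different parts, while deleting $x_s$ would show that they lie in the same part. The $D_j$ and their mirror images cover all remaining edges. By Fact~\ref{fact:split}, another $2(k-2)$ colours therefore suffice.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}

We use the stepping-up method of Erd\H{o}s and Hajnal (see~\cite{GRS}). For $k=3$ the colouring below, before it is blown up, is the one in~\cite{BFS}.

For distinct $x,y\in\{0,\dots,2^M-1\}$, let $\delta(x,y)\in\{0,\dots,M-1\}$ be the highest binary digit in which they differ. For $x<y<z$ we have
\begin{equation}\label{eq:delta}
\delta(x,y)\ne\delta(y,z)\qquad\text{and}\qquad\delta(x,z)=\max\{\delta(x,y),\delta(y,z)\}.
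\end{equation}
The reflection $x\mapsto2^M-1-x$ preserves $\delta$ and reverses the order. For a set $e=\{y_1<\dots<y_k\}$, write $\delta_i=\delta(y_i,y_{i+1})$ and $\Delta(e)=\{\delta_1,\dots,\delta_{k-1}\}$. Call $e$ \emph{increasing} or \emph{decreasing} if the sequence $\delta_1,\dots,\delta_{k-1}$ is. If $e$ is increasing, then $\delta(y_i,y_{i'})=\delta_{i'-1}$ for $i<i'$. So every $S\subseteq e$ is increasing and satisfies $\Delta(S)\subseteq\Delta(e)$.

\begin{lem}\label{lem:step}
Let $k\ge3$ and suppose that $K_M^{(k-1)}$ is a union of $q$ split $(k-1)$-graphs. Then $K_{2^M}^{(k)}$ is a union of $2q$ split $k$-graphs if $k=3$, and of $q+3(k-3)$ split $k$-graphs if $k\ge4$.
\end{lem}

\begin{proof}
Let $G$ be one of the given $(k-1)$-graphs, on $\{0,\dots,M-1\}$. Let $G^\uparrow$ and $G^\downarrow$ consist of the increasing and the decreasing $k$-sets $e$, respectively, with $\Delta(e)\in G$. The map $\Delta$ takes adjacent edges of $G^\uparrow$ to equal or adjacent edges of~$G$. So it takes a tight component $K$ of $G^\uparrow$ into a tight component of~$G$, which is $j$-split for some $j\le k-2$.

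We show that $K$ is $(j+1)$-split. Let $S=\{y_1<\dots<y_{k-1}\}$ and $S\cup\{v\}\in K$, and write $\Delta(S\cup\{v\})=\Delta(S)\cup\{w\}$. The $j$-th element of $\Delta(S)$ is $\delta(y_j,y_{j+1})$. If $v>y_{j+1}$, this is also the $j$-th element of $\Delta(S\cup\{v\})$, so $w$ lies above it. If $v<y_{j+1}$, it is the $(j+1)$-st element, so $w$ lies below it. The side on which $w$ lies is determined by~$S$, and hence so is the side of $y_{j+1}$ on which $v$ lies.

Thus $G^\uparrow$ is split, and by reflection so is $G^\downarrow$. For $k=3$, these $2q$ graphs cover all triples.

Now let $k\ge4$. No $(k-1)$-set is both increasing and decreasing, so $G^\uparrow\cup G^\downarrow$ is split. It remains to cover the $k$-sets that are neither increasing nor decreasing. Define
\begin{align*}
P_j&=\{e\colon\delta_{j-1}<\delta_j>\delta_{j+1}\}&&\text{for }2\le j\le k-2,\\
Z_j&=\{e\colon\delta_{j-1}<\delta_{j-2}<\delta_j\}&&\text{for }3\le j\le k-1.
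\end{align*}
A remaining set that lies in no $P_j$ has $\delta_{i-1}>\delta_i<\delta_{i+1}$ for some~$i$. By~\eqref{eq:delta} we have $\delta_{i-1}\ne\delta_{i+1}$, so the set lies in some $Z_j$ or in the reflection of one. This gives $3(k-3)$ graphs, and it suffices to show that $P_j$ and $Z_j$ are $j$-split.

Take a configuration as in~\eqref{eq:split} and put $d_i=\delta(x_i,x_{i+1})$. Suppose that both deletions lie in~$P_j$. After deleting $x_t$ we have $\delta_j=d_j$ and $\delta_{j+1}\ge d_{j+1}$, so $d_j>d_{j+1}$. After deleting $x_s$ we have $\delta_j=d_{j+1}$ and $\delta_{j-1}\ge d_j$, so $d_{j+1}>d_j$, a contradiction.

Suppose instead that both lie in~$Z_j$. Deleting $x_t$ shows that $\max\{d_{j-2},d_{j-1}\}<d_j$. After deleting $x_s$, the $(j-2)$-nd and $(j-1)$-st vertices are among $x_{j-2},x_{j-1},x_j$, and the $j$-th vertex is $x_{j+1}$. So this set has $\delta_{j-2}<d_j\le\delta_{j-1}$, contrary to the definition of~$Z_j$.
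\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $p=\lfloor q/2\rfloor-k^2$. The complete graph on $2^p$ vertices is the union of the $p$ graphs $\{xy\colon\delta(x,y)=i\}$, each of which is $1$-split. By Lemma~\ref{lem:step}, the complete $k$-graph on $\tw_k(p)$ vertices is a union of $2p+3\binom{k-2}2$ split $k$-graphs. Since $2p+3\binom{k-2}2+2k-3\le q$, the result follows from Fact~\ref{fact:split} and Lemma~\ref{lem:blowup}.
\end{proof}

Together with Theorem~\ref{thm:main}, this proves Corollary~\ref{cor:main}.

\subsection{Proof of the lower bound in Theorem~\ref{thm:three-uniform}}

Let $p=\lfloor q/3\rfloor-1$. There is a set of $M\ge3^p/(2p+1)$ vectors in $\{1,2,3\}^p$ with the same coordinate sum. Assign them bijectively to $0,\dots,M-1$, and give each pair $xy$ in $\{0,\dots,2^M-1\}$ the vector assigned to $\delta(x,y)$.

By~\eqref{eq:delta}, each triple has an \emph{apex}, which is its first or last vertex, such that the two pairs through the apex have the same vector $\sigma$ and the third pair has a vector $\tau\ne\sigma$. The coordinate sums are equal, so we can choose $i$ with $\sigma_i>\tau_i$ if the apex is first, and with $\sigma_i<\tau_i$ if it is last. Colour the triple $(i,\tau_i)$. This uses $3p$ colours.

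Consider a pair with vector $\pi$ inside a triple of colour $(i,a)$. If $\pi_i=a$, the pair avoids the apex. If $\pi_i>a$, its smaller vertex is the apex, and if $\pi_i<a$, its larger vertex is. So if we mark the apex in each window of a monochromatic closed tight walk, then consecutive windows agree on their common positions. By Fact~\ref{fact:count}, the length of the walk is divisible by~$3$.

Lemma~\ref{lem:blowup} now gives $r_q(C_\ell^{(3)})>2^M(\ell-1)\ge2^{M-1}\ell$. As $(\log3)/3>0.528$, we have $M-1\ge2^{0.52q}$ for large~$q$.\qed

\subsection{Proof of Theorem~\ref{thm:three-colours}}

Let $h=\lfloor(k-1)/4\rfloor$, so that $\lfloor k/2\rfloor+2h<k$. Take $2^h$ parts of size $\ell-1$, indexed by the binary strings of length~$h$. For a string $u$ of length $|u|\le h$, let $V_u$ be the union of the parts whose index begins with~$u$. For a $k$-set~$e$, put
\[
f_u(e)=|e\cap V_u|-\lfloor k/2\rfloor-2|u|.
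\]
We have $f_u(e)>0$ for the empty string, and extending $u$ lowers $f_u(e)$ by at least~$2$. If $f_u(e)\ge-1$, then $|e\cap V_u|>k/2$. So of any two strings with this property, one extends the other.

Colour $e$ green if $f_u(e)=0$ for some~$u$. Otherwise let $u(e)$ be the longest string $u$ with $f_u(e)>0$, and colour $e$ red or blue according to the parity of $|e\cap V_{u(e)0}|$. Here $V_{u0}$ means $V_u$ when $|u|=h$.

Suppose that there is a monochromatic $C_\ell^{(k)}$. Each $f_u$ changes by at most $1$ between consecutive edges. By Fact~\ref{fact:count}, no set meets all edges of the cycle in the same number $j$ of vertices with $0<j<k$.

\medskip\noindent
\textbf{Case A: the cycle is green.} Let $e$ and $e'$ be consecutive edges with $f_u(e)=f_w(e')=0$. Then $|f_w(e)|\le1$, so one of $u$ and $w$ extends the other, and in fact $u=w$. Hence there is a single $u$ such that every edge meets $V_u$ in $\lfloor k/2\rfloor+2|u|$ vertices, a contradiction.

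\medskip\noindent
\textbf{Case B: the cycle is red or blue.} No $f_w$ vanishes on an edge of the cycle, so each has constant sign. Thus $u=u(e)$ is the same for all edges. The number $j=|e\cap V_{u0}|$ has constant parity and is therefore constant, so $j\in\{0,k\}$.

If $|u|=h$, then $j>0$, so $j=k$ and the cycle lies inside one part, which is too small. If $|u|<h$, then $f_{u0}(e)<0$, so $j=0$. It follows that $0>f_{u1}(e)=f_u(e)-2\ge-1$. Hence every edge meets $V_{u1}$ in exactly $\lfloor k/2\rfloor+2|u|+1$ vertices, again a contradiction.\qed

\section{Concluding Remarks}

For $k\ge4$ and long cycles of length coprime to~$k$, our bounds differ by $\log q+O(1)$ at the top of the tower. The logarithm arises because each step in the proof of Lemma~\ref{lem:key} may lose a factor $2^{O(q)}$. We do not know whether it can be removed. For $k=3$, Theorem~\ref{thm:three-uniform} shows that the top exponent is linear in~$q$ with coefficient greater than $1/2$, but we have not determined the coefficient.

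Theorem~\ref{thm:main} holds for all large~$\ell$, while our constructions need $\gcd(k,\ell)=1$. It would be interesting to have an equally precise result when $1<\gcd(k,\ell)<k$. Finally, one can fix $q\ge3$ and let $k$ grow. For large $\ell$ coprime to~$k$, Theorems~\ref{thm:main} and~\ref{thm:three-colours} leave a wide gap, and we do not know whether $r_3(C_\ell^{(k)})/\ell$ is at most exponential in~$k$.

\end{document}
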